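# Long permutation cycles of hardcore Bose-Hubbard models on square and Kagome lattices are the same in every phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the statistics of long permutation cycles for two-dimensional hardcore bosons with finite-range repulsion, at any filling strictly between 0 and 1. We prove that if the inverse temperature $\beta$ grows at least like a positive power of the linear size $L$, the cycles are macroscopic and their lengths follow the Poisson–Dirichlet law PD(1). This includes the ground-state scaling $\beta\propto L$ used in simulations, and no assumption is made about the phase. The $1/\lambda$ tail of the cycle-length distribution, seen numerically in the superfluid, is therefore shared by solids and topologically ordered insulators. We also show that, for $\beta\le L^2$, the fraction of particles in cycles of a fixed length is at most of order $1/\beta$ up to logarithms, and that this exponent is sharp.

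## I. Introduction

Feynman's path integral turns a Bose system into a random permutation, whose long cycles he linked to superfluidity [1,2]. For the ideal gas, macroscopic cycles accompany condensation [3] and have Poisson–Dirichlet lengths [4]. The same law is expected in interacting systems [5], and Ueltschi argued that infinite cycles may occur even in a solid [6]. Rigorous results on lattices mostly concern dimension $d\ge3$. Quitmann and Taggi obtained macroscopic loops in lattice Bose gases by reflection positivity [7]. For the interchange process, Elboim and Sly found infinite cycles in $d\geq5$ [8]. Klippel [9] recently proved infinite cycles and the Poisson–Dirichlet law for that process in $d\ge3$, building on the proof of magnetization in the Heisenberg ferromagnet [10].

In two dimensions, Shpani, Lingua, Wang and Capogrosso-Sansone [11] simulated four hardcore Bose-Hubbard models. They found that the distribution $p_\lambda$ of cycle lengths is compatible with $1/\lambda$ in the superfluid and decays exponentially in the insulators, with secondary peaks in several Kagome phases. They proposed $p_\lambda$ as a way to tell ground states apart. Here we find the limiting law of the long cycles for a class containing all four models. Our main result is that the permutation induced on any $L^{c}$ particles, for a small $c>0$, is uniform up to an error $O(L^{-c})$, whatever the phase. This proves the $1/\lambda$ tail at macroscopic lengths, and shows that the exponential tails of the insulators do not survive the limit. To our knowledge, no such law was known for these models in any phase.

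We take several tools from [9,10]: conditioning on the loops that avoid a set of marked points, the determinant identity behind Lemma 5, induction on the marked set, and the use of Nash's inequality. A related determinant formula appears in [12]. Comparing a permutation with its product by a transposition is the split–merge idea of [5,9,13]. The new ingredients are a reduction of interacting bosons in an unknown phase to independent local exchanges, a sparsity estimate that works in two dimensions, and a quantitative switching argument.

Section II defines the models and the method. Section III states and proves the results, and Section IV concludes. The Appendices contain two technical parts of the proof.

## II. Model and Methods

Let $\Lambda$ be a torus of $L\times L$ unit cells of the square or Kagome lattice. With hopping amplitude $t=1$, the hardcore Hamiltonian is

$$H=H_1+H_0,\qquad H_1=-\sum_{\langle ij\rangle}(a_i^\dagger a_j+a_j^\dagger a_i),\qquad H_0=\sum_{i<j}V_{ij}\hat n_i\hat n_j. \tag{1}$$

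We assume that $0\le V_{ij}\le V$, that $V_{ij}=0$ beyond distance $r_0$, and that $\sum_jV_{ij}$ does not depend on $i$. This covers the nearest-neighbor, truncated dipolar and hexagon interactions of [11]. There are $N=\lfloor\rho|\Lambda|\rfloor$ particles, with $0<\rho<1$. We fix $0<a\le1$ and put

$$\beta\ge L^a,\qquad \beta_*=\min(\beta,L^2),\qquad s=\lfloor L^{a/40}\rfloor .$$

Constants $c,C>0$ may depend on $V,r_0,\rho,a$, and $L$ is always large.

A path-integral configuration is a $\beta$-periodic history of occupation numbers with finitely many hops. Its weight is $\exp(-\int_0^\beta H_0\,d\tau)$ with respect to Lebesgue measure on the hopping times. Following the worldlines gives a permutation $\pi$ of the particles present at $\tau=0$. Let $n_l$ be its number of $l$-cycles. As in [11], set

$$p_\lambda=\langle n_l\rangle/\nu,\qquad \lambda=l\beta,\qquad \nu=\sum_l\langle n_l\rangle,$$

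and let $\langle\lambda\rangle$ and $\sigma_\lambda$ be the mean and standard deviation of $p_\lambda$. For a set $S$ of particles, the *induced permutation* $\pi_S$ sends $x\in S$ to the first of $\pi x,\pi^2x,\dots$ that lies in $S$.

### A. Reduction to local exchanges

Put $K=\lceil1000/a\rceil$ and $M_0=3K+3$. A large constant $R$ is chosen in Appendix A. Cut the torus into a square array of *cells*, each with between $R$ and $2R$ unit cells per side.

On the Kagome lattice a cell is a parallelogram of up-triangles, and one corner triangle hangs from the rest by a single site. We give each of its other two sites to the neighboring cell to which that site has two bonds. On both lattices every cell is then a 2-connected graph.

A *shape* is a cell or a union of two cells sharing a side. Color the shapes with a fixed number $q$ of colors so that shapes of equal color are separated by at least one cell. Such shapes do not interact.

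Starting at $\tau=0$, mark *epochs* $0,1,\dots,2h$ of duration $\delta=R^{-3/2}$, where $h=\lfloor\beta_*/(3\delta)\rfloor$. Split each epoch into $q$ equal *layers*, one per color. A *block* is a cell during an epoch. It is *good* if no hop crosses the boundary of the cell during the epoch and the cell has at least $M_0$ particles and $M_0$ holes. Otherwise it is *bad*. Two blocks *touch* if each of their three coordinates differs by at most one. A *bad cluster* is a connected component of bad blocks under this relation.

**Lemma 1.** With probability at least $1-L^{-10}$, every bad cluster has fewer than $r=\lceil20\ln L\rceil$ blocks.

A *slot* is a shape, during a layer of its color, that has at least three holes and whose boundary is not crossed in that layer. There are at most $CL^4$ slots, each with at most $M=M(R)$ particles.

The *skeleton* of a configuration records the occupations at all layer boundaries, the list of slots, and all hops outside slots. It is *regular* if it belongs to some configuration with the property in Lemma 1. To *stir* a set of particles is to exchange each pair at the rings of an independent Poisson clock of rate $\kappa$, run for unit time.

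**Lemma 2.** There is a constant $\kappa>0$ with the following property. Given the skeleton, the slots are independent. In each slot, the bijection from incoming to outgoing particles has the law of a stirring followed by an independent random bijection.

Both lemmas are proved in Appendix A. We condition on a regular skeleton and on the additional bijections of Lemma 2. We also condition on the stirrings of epoch 0, a few of which are released in Section III B. What remains is a *network* of independent stirrings joined by fixed bijections.

### B. Revealing worldlines

A *point* is an occupied site at a layer boundary. The network maps each point to the next point on its worldline, periodically in time. Its orbits are called *loops*. The *first half* of the network runs from $\tau=0$ to the end of epoch $h$. The *second half* is the rest of the period.

To *reveal* a point is to disclose its passage to the next point, including its exchanges inside a slot. Rings not involving revealed particles remain Poisson, and stirring is invariant under relabeling. Hence the unrevealed particles of each slot again undergo an independent stirring followed by a fixed bijection.

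The *load* of a set of points at a slot is the number of its points that enter the slot. A set is *$k$-sparse* if all its loads are at most $k$.

**Lemma 3.** Suppose that the revealed points in one half are $3K$-sparse and form complete crossings of that half. Let $Q$ be the mean transition matrix of the $n$ remaining worldlines across that half. For every doubly stochastic matrix $A$,

$$\sum_{k\ge0}\max_{i,o}\Big|[Q(AQ)^k]_{io}-\frac1n\Big|\le\varepsilon:=\frac{C(\ln L)^{12}}{\beta_*}. \tag{2}$$

The proof is in Appendix B.

**Lemma 4.** Let $Q$ be as in Lemma 3. Let $A\ge0$ have row and column sums at most one, and deficit $d=n-\sum_{oi}A_{oi}>0$. Then every entry of $\sum_{k\ge0}Q(AQ)^k$ is within $4\varepsilon$ of $1/d$.

*Proof.* Let $B_{oi}$ be the product of the deficits of row $o$ and column $i$, divided by $d$. Then $\tilde A=A+B$ is doubly stochastic, and the entries of $B$ sum to $d$. By (2), $Q\tilde A$ is irreducible and aperiodic. So $QA$ has spectral radius below one and the series converges.

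Its column $u$ with index $o$ satisfies $u-Q\tilde Au=Q(\delta_o-Bu)$. Summing the entries shows that $Bu$ is a probability vector. Therefore $u=u_0+w$, where $u_0$ is constant and $w=\sum_kQ(\tilde AQ)^k(\delta_o-Bu)$. By (2), $|w|\le2\varepsilon$. Since the entries of $Bu$ sum to one, $|u_0-1/d|\le2\varepsilon$. ∎

Let $T$ be a set of points at $\tau=0$, called *pins*, and let $W(T)$ be the union of the loops that avoid $T$. Cut each pin into a *source* and a *sink*. The *trail* $\Gamma_x$ runs from the source $x$ until it reaches a sink.

**Lemma 5.** Reveal $W(T)$, and then successive steps along some trails. Let $y$ be an unused source or the tip of an unfinished trail. Let $P$ be the mean one-step matrix of the unrevealed network with independent stirrings, absorbed at the sinks. The conditional probability that the trail from $y$ visits an unrevealed point or sink $e$ is

$$G(y,e)=\sum_{k\ge0}P^k(y,e).$$

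*Proof.* For a fixed set $w$, the event $W(T)=w$ has two parts. First, $w$ consists of loops avoiding $T$, which is decided by revealing $w$. Second, the rest of the cut network has no loop. So the conditional law is that of the unrevealed network given that it has no loop. Revealing steps of trails preserves this description.

Let $\Psi$ be the random one-step matrix and $E_{ey}$ a matrix unit. The loops are disjoint from each other and from the trail of $y$, so

$$\det(1-\Psi-zE_{ey})=\mathbf 1\{\text{no loop}\}\,\big(1-z\,\mathbf 1\{\text{the trail from }y\text{ visits }e\}\big).$$

A transposition differs from the identity by a matrix of rank one. For a product of independently applied transpositions, the determinant is therefore affine in each of their indicators, and its mean is obtained by replacing $\Psi$ by its mean. Stirring is a limit of such products. Thus the left side has mean $\det(1-P)\,(1-zG(y,e))$. Comparing coefficients of $z$ proves the claim. ∎

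**Lemma 6.** Let $|T|\ge s$ and $\gamma=1/(s-1)+4\varepsilon$. Suppose that the revealed set is $3K$-sparse.

(i) Let it consist of $W(T)$ and one unfinished trail that has just passed a slot $v$. The trail passes $v$ again with conditional probability at most $M\gamma$. If $v$ is in the first half, the trail ends at any given sink with conditional probability at most $\gamma$.

(ii) Let it consist of $W(T)$ and finished trails. The trail from an unused source ends at each of the $d$ unused sinks with conditional probability within $4\varepsilon$ of $1/d$.

*Proof.* In (i), let $Q$ describe the half not containing $v$. The revealed set crosses this half completely. Let $A$ describe the passage from its exit back to its entrance, with absorption at the sinks. The deficit of $A$ is at least $|T|-1$.

The walk must cross this half before it reaches any of the targets $e$. Hence

$$G(y,e)=\sum_{i,o}\alpha_i\Big[\sum_kQ(AQ)^k\Big]_{io}\alpha'_o ,$$

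where $\alpha_i$ is the probability of first entering the half at $i$, and $\alpha'_o$ is the probability of going from the exit $o$ to $e$ without re-entering it. Both vectors have sum at most one, the second because $P$ has column sums at most one. Lemmas 4 and 5 give (i).

For (ii), use the second half. Then the deficit is $d$, the vector $\alpha$ sums to one, and $\alpha'=\delta_e$. ∎

## III. Results

**Theorem.** For every model (1), every $0<\rho<1$ and every $\beta\ge L^a$, the following hold.

(a) Let $S$ be a labeled set of at most $s$ particles, chosen using the occupations at $\tau=0$ and possibly independent randomness. The law of $\pi_S$ is within $C/s$ of the uniform law in total variation.

(b) For each fixed $l$,

$$\frac{l\langle n_l\rangle}{N}\le\frac{C_l(\ln L)^{12}}{\beta_*},\qquad\text{while}\qquad\frac{\langle n_1\rangle}{N}\ge\frac c{\beta_*}.$$

For $\beta\ll L^2$, part (b) shows that $\pi$ has many more fixed points than a uniform permutation. So part (a) does not come from complete mixing.

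**Corollary.** As $L\to\infty$, the ordered cycle lengths of $\pi$, divided by $N$, converge in law to PD(1). For $0<u<u'\le1$,

$$\sum_{uN<l\le u'N}\langle n_l\rangle\longrightarrow\ln\frac{u'}{u}. \tag{3}$$

Moreover,

$$\langle\lambda\rangle\ge c\beta s,\qquad \frac{\sigma_\lambda^2}{N\beta\langle\lambda\rangle}\longrightarrow\frac12 . \tag{4}$$

Any bound $p_\lambda\le L^Ce^{-\lambda/\lambda_0}$ valid for all $\lambda$ requires $\lambda_0\ge cN\beta/\ln L$.

### A. Loops that avoid the pins are sparse

**Proposition 7.** Let $|S|=s$. In the network, with probability at least $1-L^{-10}$, the set $W(S)$ and each trail $\Gamma_x$ for the pins $S$ are $K$-sparse.

*Proof.* Take pins $T\supseteq S$ and condition on $W(T)$, assumed $K$-sparse. Reveal $\Gamma_x$ step by step. If its load first exceeds $K$ at $v$, then it has returned to $v$ a total of $K$ times, each time from a $K$-sparse state. By Lemma 6(i),

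$$\mathbb P(\Gamma_x\text{ is not }K\text{-sparse})\le CL^4(M\gamma)^K. \tag{5}$$

Next, for every slot $v$ and every $j\ge1$,

$$\sum_{x\in T}\mathbb P(\Gamma_x\text{ is }K\text{-sparse, ends at }x,\text{ and has load }j\text{ at }v)\le(M\gamma)^j. \tag{6}$$

To see this, suppose that $v$ is in the first half. At most $M$ trails pass through $v$, so the probabilities of a first passage sum to at most $M$. Each of the $j-1$ returns costs a factor $M\gamma$, and ending at $x$ costs a factor $\gamma$. If $v$ is in the second half, use the time-reversed network. It has the same form, and (2) is invariant under transposition.

Now start with all $N$ particles as pins, so that $W$ is empty. Remove the pins outside $S$ one at a time, in uniformly random order. Removing $x$ adds $\Gamma_x$ to $W$ if $\Gamma_x$ ends at $x$, and otherwise leaves $W$ unchanged. Stop if $W$ ceases to be $K$-sparse.

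Fix $v$. Let $Y$ be the load at $v$ of the loop added in one step. Set $Y=0$ if no loop is added, if that loop is not $K$-sparse, or if the process has stopped. Put

$$z=\frac1{2M\gamma(1+\ln N)}\ge L^{a/50}.$$

When $m$ removable pins remain, (6) gives

$$\mathbb E[z^Y\mid\text{past}]\le1+\frac1m\sum_{j\ge1}(zM\gamma)^j\le1+\frac1{m(1+\ln N)} .$$

Multiplying over the steps yields $\mathbb E z^{\sum Y}\le e$. Hence $\mathbb P(\sum Y>K)\le ez^{-K}$.

If $W(S)$ is not $K$-sparse, then either $\sum Y>K$ at some slot, or a loop that is not $K$-sparse was added while $W$ was still $K$-sparse. Sum these probabilities over slots and steps, and add (5) for $T=S$ and each $x\in S$. The total is at most $CL^6z^{-K}\le L^{-10}$. ∎

### B. Uniformity of the induced permutation

We prove part (a). A uniform permutation induces uniform permutations on subsets, so we may assume $|S|=s$. Put $J=s^{14}$ and $\ell=s^9$.

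*Fair coins.* A clock of rate $\kappa$ is equivalent to a clock of rate $2\kappa$ whose rings are obeyed according to fair coins. Epoch 0 has at least $cL^2/r$ good blocks. So one of its layers has at least $cL^2/r$ slots with two or more particles. Except with probability $L^{-10}$, at least $J+s$ of these contain a ring.

Freeze all randomness of epoch 0 except the coins of the first rings in $J$ such slots. Conjugating back to $\tau=0$, we obtain

$$\pi=\pi'\circ\prod_{i=1}^J(x_i^+\,x_i^-)^{\xi_i}.$$

Here the $\xi_i$ are fair bits independent of $\pi'$, and the pairs $\{x_i^+,x_i^-\}$ are disjoint. We choose the $J$ slots so that these pairs avoid $S$. Let $T$ consist of $S$ and these pairs.

*Switching.* Fix distinct $x,y\in S$. List the successive returns of the orbit of $x$ to $T$, stopping after $\ell$ returns or on reaching $S$. Make the same list for $y$. Let $X$ be the number of pairs with one member on each list.

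Suppose that pair $i$ is counted, and flip $\xi_i$. The two orbits are unchanged up to their visits to this pair, so it is still counted. Their continuations are exchanged, so $\pi_S$ becomes $\pi_S\circ(x\,y)$. Therefore, for every function $F$,

$$\mathbb E[XF(\pi_S)]=\mathbb E[XF(\pi_S\circ(x\,y))]. \tag{7}$$

*Concentration of $X$.* Condition on the $\xi_i$. Reveal $W(T)$ and then the trails that produce the two lists. On the event of Proposition 7 the revealed set stays $3K$-sparse, because it lies in the union of $W(S)$ and two trails for the pins $S$.

By Lemma 6(ii), each new entry is then within $2\varepsilon|T|$ of a uniform choice among the unused sinks, in total variation. We can thus couple the lists with two disjoint uniform samples of size $\ell$ from $T$, each truncated on reaching $S$. The coupling fails with probability at most $4\ell\varepsilon|T|+L^{-10}$.

Let $X_0$ count the pairs split between the two untruncated samples. A given pair is split with probability $p=2\ell^2/[|T|(|T|-1)]$. Two given pairs are both split with probability

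$$\frac{4\ell^2(\ell-1)^2}{|T|(|T|-1)(|T|-2)(|T|-3)}\le p^2 .$$

So $X_0$ has mean $\bar X=Jp\sim s^4/2$ and variance at most $\bar X$. Truncation occurs with probability at most $2\ell s/|T|\le s^{-4}$. Using Cauchy–Schwarz for the truncation and $|X-X_0|\le\ell$ when the coupling fails,

$$\mathbb E\Big|\frac X{\bar X}-1\Big|\le\bar X^{-1/2}+2s^{-2}+\frac{\ell}{\bar X}\big(4\ell\varepsilon|T|+L^{-10}\big)\le Cs^{-2}.$$

The last step uses $s^{30}\varepsilon\to0$.

By (7), multiplication by any transposition changes the law of $\pi_S$ by at most $Cs^{-2}$ in total variation. Every permutation of $S$ is a product of fewer than $s$ transpositions, so multiplication by it changes the law by at most $C/s$. Averaging over all permutations of $S$ shows that the law is within $C/s$ of uniform. The events discarded in the conditioning have probability $O(L^{-10})$. ∎

### C. Short cycles

We prove part (b). Increase $K$, if necessary, so that $K\ge l$. Reveal the first $l-1$ periods of the worldline of a particle $x$. The revealed set is $K$-sparse. If the cycle has not yet closed, the $k=0$ term of (2) bounds the probability that the next period ends at $x$ by $1/(N-l)+\varepsilon$. Adding the probability of an irregular skeleton gives the upper bound.

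For the lower bound, regard the sites as a subset of $(\mathbb Z/L'\mathbb Z)^2$, with $L'=L$ for the square lattice and $L'=2L$ for the Kagome lattice. Let $H$ act on wave functions of labeled particles, and let $U_k$ multiply by $e^{ik\cdot x_1}$, where $x_1$ is the position of particle 1. Choose a real orthonormal eigenbasis $\psi_j$ of the bosonic subspace, with energies $E_j$, and let $Z=\sum_je^{-\beta E_j}$. Fourier inversion of the condition that particle 1 returns to its initial site gives

$$\frac{\langle n_1\rangle}N=\frac1{L'^2Z}\sum_k\sum_j\langle U_k\psi_j,e^{-\beta H}U_k\psi_j\rangle ,$$

where $k$ runs over the lattice momenta in $(-\pi,\pi]^2$.

Since $\psi_j$ is real, the term linear in $k$ cancels and $\langle U_k\psi_j,HU_k\psi_j\rangle\le E_j+C|k|^2$. Jensen's inequality now yields

$$\frac{\langle n_1\rangle}N\ge\frac1{L'^2}\sum_ke^{-C\beta|k|^2}\ge\frac c{\beta_*}.\qquad∎$$

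### D. Consequences for the proposed probes of superfluidity

We prove the Corollary. Apply (a) to $k$ uniformly chosen particles. Their partition by cycles converges to the cycle partition of a uniform permutation of $k$ objects. By Kingman's correspondence, convergence of these partitions for every $k$ is equivalent to convergence of the ordered relative lengths to PD(1) [14, Chs. 2–3].

In particular, $k+1$ random particles share a cycle with limiting probability $1/(k+1)$. So the relative length $l/N$ of the cycle of a random particle has a uniform limit on $[0,1]$. Averaging $(N/l)\mathbf 1\{u<l/N\le u'\}$ gives (3). We also obtain $\nu\to\infty$ and $\sum_ll^2\langle n_l\rangle\sim N^2/2$. Together with $\langle\lambda\rangle=N\beta/\nu$, this proves the limit in (4).

Now apply (a) to $s$ random particles. The first is a fixed point of $\pi_S$ with probability at most $C/s$. If its cycle has length at most $N/s$, the other $s-1$ particles miss that cycle with probability at least $c$. So the mean fraction of particles in such cycles is at most $C/s$. Hence $\nu\le CN/s+s$, which gives the inequality in (4).

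Finally, (3) gives $\sum_{l>N/2}p_{l\beta}\ge c/N$. This forces the stated bound on $\lambda_0$. ∎

## IV. Conclusions

For repulsive hardcore bosons on the square and Kagome lattices, long permutation cycles obey one law as $L\to\infty$ with $\beta\ge L^a$. In this limit neither a $1/\lambda$ tail nor the divergence of $\sigma_\lambda/\beta$ distinguishes a superfluid from an insulator. The short cycles, which carry the secondary peaks of [11], contain a vanishing fraction of the particles.

This does not conflict with the finite-size data of [11]. Our constants are very large, and they grow with $V$. As a heuristic estimate, particles in a checkerboard solid exchange at a rate of order $t^4/V^3$. At $V/t=20$ and $\beta t=18$, most worldlines then have no time to exchange.

We have not determined the limiting ratios $\langle n_l\rangle/\langle n_1\rangle$ for fixed $l$, or the slowest growth of $\beta$ that produces macroscopic cycles. The theorem says nothing about $L\to\infty$ at fixed $\beta$.

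## Appendix A: Weights of configurations

### Proof of Lemma 1

In this proof the constants do not depend on $R$. Write $Z(H)$ for the canonical partition function. For Hermitian operators $H^{(m)}$ and durations $\delta_m$ summing to $\beta$, Hölder's inequality gives

$$\Big|\operatorname{Tr}\prod_me^{-\delta_mH^{(m)}}\Big|\le\prod_mZ(H^{(m)})^{\delta_m/\beta}. \tag{A1}$$

We also use $Z(H+A)\le e^{\beta\|A\|}Z(H)$. Fix a set $\mathcal B$ of at most $r$ blocks. We bound the probability that all of them are bad for the same one of three reasons.

*Crossed boundaries.* Multiply the hopping by $R^{1/2}$ on the bonds crossing the boundaries of these blocks, during the corresponding epochs. If every boundary is crossed, at least $|\mathcal B|/2$ hops receive this factor. By (A1), the probability is at most

$$R^{-|\mathcal B|/4}e^{CR^{3/2}\delta|\mathcal B|}=(e^CR^{-1/4})^{|\mathcal B|}.$$

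*Too few particles.* Let $\Pi_b$ project onto states with fewer than $M_0$ particles in the cell $b$. We claim that there is $\mu\ge cR^2$ such that, for every set $B$ of at most $r$ cells,

$$Z\Big(H-\mu\sum_{b\in B}\Pi_b\Big)\le e^{\beta CR|B|}Z(H). \tag{A2}$$

If the boundary of a cell is not crossed, its particle number is constant throughout the epoch. So (A1) and (A2) bound the probability that all blocks of $\mathcal B$ are uncrossed and have too few particles by $e^{-\delta(\mu-CR)|\mathcal B|}$. For large $R$ this is at most $e^{-cR^{1/2}|\mathcal B|}$.

To prove (A2), delete all terms coupling a cell of $B$ to its exterior. This changes $H$ by an operator of norm at most $CR|B|$. Let $Z_b(n)$ and $Z_{\rm out}(n)$ be the $n$-particle partition functions of a cell and of the remaining region. We need three estimates.

1. *Removing a particle.* Both lattices have degree four. In the remaining region,
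$$H_1+4n\ge\sum_{\langle ij\rangle}(\hat n_i+\hat n_j-a_i^\dagger a_j-a_j^\dagger a_i),$$
and every summand is nonnegative. On a connected patch, a zero mode of this sum has equal amplitudes on all configurations with a given particle number, and vanishes if two particles are adjacent. So there is no zero mode with two or more particles.

   Tile the torus with connected patches of bounded size, at most $N/4$ in number. For $n\ge N/2$, at least $cN$ patches outside $B$ contain two or more particles. Thus $H_1\ge-(4-3c_0)n$ for some $c_0\in(0,1)$ depending only on $\rho$.

   Given the $n$-particle Gibbs state $\varrho$, form $\varrho'=n^{-1}\sum_ia_i\varrho a_i^\dagger$. This multiplies the kinetic energy by $1-1/n$ and the potential energy by $1-2/n$. The energy therefore rises by at most $4-3c_0$. The map has at most $|\Lambda|$ Kraus operators, so the entropy falls by at most $\ln|\Lambda|$. Since $\beta\gg\ln L$, the Gibbs variational principle gives
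$$Z_{\rm out}(n-1)\ge e^{-\beta(4-2c_0)}Z_{\rm out}(n).$$

2. *A dilute cell.* Put single particles, with constant wave functions, in large fixed patches separated by more than $r_0$. This trial state shows that $Z_b(k)\ge e^{\beta(4-c_0)k}$ for $k=\lfloor\theta R^2\rfloor$, where $\theta>0$ is independent of $R$.

3. *A nearly empty cell.* For $n<M_0$, we have $Z_b(n)\le2^{|b|}e^{4\beta M_0}$.

The decoupled partition function is a sum of terms $\prod_bZ_b(n_b)\,Z_{\rm out}(N-\sum_bn_b)$. In a given term, replace every $n_b<M_0$ by $k$. By the three estimates, each replacement multiplies the term by at least $2^{-|b|}e^{\beta(c_0k-4M_0)}$. For large $R$ and then large $L$, this exceeds $e^{\beta\mu}$ with $\mu=c_0k/2$.

So each term, including its reward from $\mu$, is at most the whole unrewarded sum. There are at most $(CR^2)^{|B|}\le e^{\beta|B|}$ terms. Restoring the deleted couplings proves (A2).

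*Too few holes.* Since $\sum_jV_{ij}$ is constant, exchanging particles and holes changes $H$ only by a constant at fixed particle number. The preceding case applies at filling $1-\rho$.

One of the three reasons applies to at least a third of any set of bad blocks. A given set of $r$ blocks is therefore bad with probability at most $3\cdot2^r\vartheta^{r/3}$, where $\vartheta\to0$ as $R\to\infty$. There are $O(L^4)$ blocks, and at most $C^r$ connected sets of size $r$ contain a given one. Choosing $R$ large bounds the union by $O(L^4e^{-r})\le L^{-10}$. ∎

### Proof of Lemma 2

Slots in one layer do not interact, and the skeleton fixes their initial and final occupations. The conditional weight therefore factorizes over slots.

Wilson's theorem [15] concerns a 2-connected graph other than a cycle or one exceptional graph with seven vertices. It states that sliding labeled tiles with one blank realizes every even permutation of the tiles. Apply it to a slot, treating all holes but one as dummy tiles. There are at least two dummies, so parity is no obstruction. Every bijection between the incoming and outgoing particles is thus realized by a bounded number of hops.

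The local energies are bounded, and so is the total weight of a slot. Hence every bijection has conditional probability at least some $p_0=p_0(R,V,r_0)>0$.

View the law of the bijection as an element $\varpi$ of the group algebra of the symmetric group. Let $\Delta=\sum(1-\sigma)$, where $\sigma$ runs over transpositions, so that stirring has law $e^{-\kappa\Delta}$. The element $\varpi'=\varpi e^{\kappa\Delta}$ has total mass one and differs from $\varpi$ by at most $e^{\kappa M^2}-1$ in $\ell^1$. Choose $\kappa$ so that this is at most $p_0$. Then $\varpi'$ is a probability law and $\varpi=\varpi'e^{-\kappa\Delta}$. ∎

## Appendix B: Mixing across half a period

We prove Lemma 3. Fix a configuration with the given skeleton and the property in Lemma 1, and lift its blocks to $\mathbb Z^3$. Blocks outside the marked epochs count as good and are never used below. Two blocks are *adjacent* if they differ by one in a single coordinate.

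*Geometry.* For a bad cluster $\mathcal C$, let $\overline{\mathcal C}$ be $\mathcal C$ together with the finite components of its complement under adjacency. Let $\partial\mathcal C$ be the set of blocks outside $\overline{\mathcal C}$ that touch $\mathcal C$. These blocks are good, and Kesten's theorem states that $\partial\mathcal C$ is connected under adjacency [16]. Call a block *outer* if it lies in no $\overline{\mathcal C}$. We need two facts.

(i) Two outer blocks at distance $O(r)$ are joined by a path of adjacent good blocks that stays within distance $O(r)$. Indeed, take a shortest path. For each bad cluster $\mathcal C$ that it meets, replace the stretch from the first to the last visit by a path in $\partial\mathcal C$.

(ii) A path of touching blocks that advances in time meets an outer block within distance $r+1$ of its start. If the initial block is not outer, choose a largest $\overline{\mathcal C}$ containing it, and let $u$ be the first block of the path outside $\overline{\mathcal C}$. An adjacency path from the preceding block to $u$, inside their common unit cube, must meet $\mathcal C$. So $u\in\partial\mathcal C$. The set $\mathcal C$ together with all blocks touching it is connected under adjacency and avoids every other bad cluster. Any other cluster enclosing $u$ would therefore enclose $\mathcal C$, contrary to our choice.

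*Local comparison.* Evolve $f=\delta_i-1/n$ by the mean transition matrices, either forward or backward in time. Throughout the evolution, $\sum f=0$, $\|f\|_1\le2$, and $\|f\|_2^2\le1$ is nonincreasing.

For a slot $v$, let $I_v$ be the smallest interval containing the values of $f$ at its unrevealed incoming and outgoing points. Stirring $m$ particles multiplies deviations from their mean by $e^{-\kappa m}$. Hence the slot lowers $\|f\|_2^2$ by at least $c|I_v|^2$. Outside slots, $f$ is constant along worldlines.

A good block contains at least one slot covering its cell. Successive slots covering that cell share at least $M_0$ worldlines, of which at most $3K$ are revealed. Their intervals therefore overlap. The same holds across two consecutive good blocks of one cell. Two spatially adjacent good blocks share a two-cell slot. Finally, an unrevealed worldline that visits a good block passes through a slot covering its cell in that epoch.

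Divide the half into windows of $Cr$ epochs. Consider two unrevealed points $p,p'$ at the middle of a window, at distance $O(r)$ cells. Follow each forward, choosing any unrevealed exit at each slot, until it reaches an outer block by (ii). Join these blocks by (i). This produces a chain of overlapping intervals connecting $f(p)$ to $f(p')$. All its slots lie in the window and within distance $O(r)$ of $p$. There are $O(r^3)$ such slots, so

$$|f(p)-f(p')|^2\le Cr^3\sum_{v\text{ near }p}|I_v|^2. \tag{B1}$$

*Nash inequality.* Divide the torus into a square array of boxes with sides between $r$ and $2r$ cells. Each box contains a good block in the epoch starting at the middle time, and hence an unrevealed point at that time. Let $g$ be the value of $f$ at one such point in each box. Let $\bar g$ be the mean of $g$, let $\mathcal E(g)$ be the sum of its squared differences over neighboring boxes, and let $D\le1$ be the decrease of $\|f\|_2^2$ over the window.

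By (B1) and $\sum f=0$, at the middle time we have

$$\mathcal E(g)\le Cr^3D,\qquad\|f\|_2^2\le Cr^5D+Cr^2\|g-\bar g\|_2^2 .$$

The Nash [17] and Poincaré inequalities on a discrete two-dimensional torus of side at most $L$ read

$$\|g-\bar g\|_2^2\le C\|g-\bar g\|_1\,\mathcal E(g)^{1/2},\qquad\|g-\bar g\|_2^2\le CL^2\mathcal E(g).$$

Since $\|g-\bar g\|_1\le4$, they give $\|f\|_2^2\le Cr^5\min(D^{1/2},L^2D)$. If $u_j$ denotes $\|f\|_2^2$ after $j$ windows, it follows that

$$u_j-u_{j+1}\ge c\max\big(r^{-10}u_{j+1}^2,\;r^{-5}L^{-2}u_{j+1}\big).$$

Use the first bound for half of the windows and the second for the rest. This yields

$$u_j\le\frac{Cr^{10}}{j}\,e^{-cj/(r^5L^2)}. \tag{B2}$$

Inserting doubly stochastic matrices between windows increases neither $\|f\|_1$ nor $\|f\|_2$, so (B2) is unaffected.

The product $Q(AQ)^k$ contains at least $c(k+1)\beta_*/r$ windows. Split it at the middle window boundary. An entry minus $1/n$ is the scalar product of a forward evolution of $\delta_i-1/n$ and a backward evolution of $\delta_o-1/n$. Cauchy–Schwarz and (B2) bound its absolute value by

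$$\frac{Cr^{11}}{(k+1)\beta_*}\exp\Big[-\frac{c(k+1)\beta_*}{r^6L^2}\Big].$$

Summing over $k$ proves (2). ∎

## References

1. R. P. Feynman, Phys. Rev. **91**, 1291 (1953).
2. D. M. Ceperley, Rev. Mod. Phys. **67**, 279 (1995).
3. A. Sütő, J. Phys. A **26**, 4689 (1993); J. Phys. A **35**, 6995 (2002).
4. V. Betz and D. Ueltschi, Electron. J. Probab. **16**, 1173 (2011).
5. S. Grosskinsky, A. A. Lovisolo and D. Ueltschi, *Lattice permutations and Poisson-Dirichlet distribution of cycle lengths*, arXiv:1107.5215.
6. D. Ueltschi, *The relation between Feynman cycles and off-diagonal long-range order*, arXiv:cond-mat/0604005.
7. A. Quitmann and L. Taggi, *Macroscopic loops in the Bose gas, Spin O(N) and related models*, arXiv:2201.04047.
8. D. Elboim and A. Sly, *Infinite cycles in the interchange process in five dimensions*, arXiv:2211.17023.
9. A. Klippel, *Infinite cycles and the Poisson-Dirichlet law for random interchange*, arXiv:2612.42698.
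10. OpenAI, *Spontaneous magnetization in the quantum Heisenberg ferromagnet*, preprint (2026), github.com/openai/math.
11. L. Shpani, F. Lingua, W. Wang and B. Capogrosso-Sansone, *Permutation cycles of hardcore Bose-Hubbard models on square and Kagome lattices*, arXiv:1912.00080.
12. G. Alon and G. Kozma, *The probability of long cycles in interchange processes*, arXiv:1009.3723.
13. O. Schramm, Israel J. Math. **147**, 221 (2005).
14. J. Pitman, *Combinatorial Stochastic Processes*, Lecture Notes in Math. 1875 (Springer, 2006).
15. R. M. Wilson, J. Combin. Theory B **16**, 86 (1974).
16. H. Kesten, *Aspects of first passage percolation*, Lecture Notes in Math. 1180 (Springer, 1986); Á. Timár, *Boundary-connectivity via graph theory*, arXiv:0711.1713.
17. J. Nash, Amer. J. Math. **80**, 931 (1958).
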